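\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MSO}{\textnormal{\textsf{MSO}}}
\newcommand{\tDT}{\textnormal{2-\textsf{dT}}}
\newcommand{\mapcr}{\textnormal{\textsf{map-copy-reverse}}}
\newcommand{\replace}{\mathsf{replace}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\gv}{\mathsf{g}}
\newcommand{\trans}{\mathcal{T}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\lmark}{{\vdash}}
\newcommand{\rmark}{{\dashv}}
\newcommand{\parfonc}{\rightharpoonup}
\newcommand{\sep}{\,|\,}

\title{A short proof of the logical characterization of\\
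deterministic regular functions of infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A partial function of infinite words is \emph{deterministic regular} if a
deterministic two-way transducer computes it with no look-ahead. Carton,
Dou\'eneau-Tabot, Filiot and Winter proved that these are exactly the functions
defined by \emph{guarded} MSO-transductions. We give a short proof of this
theorem that needs no intermediate machine model. The key step is to colour the
input with a finite automaton, so that the output which becomes known at a
position comes entirely from the factor going back to the previous position of
the same colour. This reduces the theorem to its classical counterpart for
finite words. The same argument yields the removal of finite look-ahead, closure
under composition, and the decomposition into sequential functions and \mapcr.
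\end{abstract}

\section{Introduction}

A word-to-word function can be specified by logical formulas or implemented by a
finite-state machine. Over finite words, Engelfriet and Hoogeboom~\cite{EH}
showed that the two views agree: \MSO-transductions and deterministic two-way
transducers define the same functions, known as \emph{regular functions}. These
functions are closed under composition~\cite{CJ}, and they are generated by the
sequential functions together with a single function, \mapcr~\cite{BS}.

\paragraph{Deterministic regular functions of infinite words.}
Over infinite words, two-way transducers match \MSO-transductions only if they
may query the whole infinite suffix~\cite{AFT}, and the resulting functions need
not be computable~\cite{DFKL}. Forbidding such queries gives the
\emph{deterministic regular functions} of~\cite{CD}. Carton, Dou\'eneau-Tabot,
Filiot and Winter~\cite{CDFW} identified their logic. They are the functions
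defined by \emph{guarded} \MSO-transductions, in which each formula asserts that
some finite prefix of the input has a given property.

\begin{example}[from \cite{CD,CDFW}]\label{ex:replace}
The function $\replace:\{0,a,b\}^\omega\parfonc\{a,b\}^\omega$ overwrites each
$0$ with the next letter other than $0$. It is undefined on words ending in
$0^\omega$. Each output letter is settled by a finite prefix of the input, but
this prefix may end arbitrarily far to the right.
\end{example}

The hard direction goes from logic to machines. A transducer that walks to the
right in order to evaluate a guarded formula must afterwards find its way back,
and if the formula is false it may never get an answer. The proof in~\cite{CDFW}
passes through jumping transducers, walking transducers, and transducers with
finite look-around and then finite look-ahead, all equipped with safety
constraints. It then maintains pruned trees of pending look-aheads inside a
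bounded-copy streaming string transducer, which a theorem of~\cite{CD} turns into
a two-way transducer.

\paragraph{Contributions.}
We give a direct proof of the logical characterization. It is effective, it
preserves domains exactly, and the only external result it depends on is the
equivalence of \MSO{} and automata on finite words. (We use two other classical
facts, Lemma~\ref{lem:HU} and Theorem~\ref{thm:EH}, and recall their short
proofs.) The method also gives the three other theorems of~\cite{CDFW}:
\begin{itemize}
\item finite look-ahead can be removed from two-way transducers;
\item deterministic regular functions are closed under composition;
\item they are the compositions of sequential functions and \mapcr{} (here, as
in~\cite{CDFW}, the finite-word decomposition~\cite{BS} is used).
\end{itemize}

\paragraph{Proof techniques.}
We follow the input and look back, instead of following the output and looking
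ahead. After $n$ input letters, a guarded transduction is committed to an initial
segment of its output. Our transducer works in rounds, and in round $n$ it prints
the piece that the $n$-th letter adds to this segment. This piece depends only on
the first $n$ letters, so the sole problem is to recognize position $n$ again
after leaving it.

\begin{example}\label{ex:flush}
Take the input alphabet $\Sigma_1\uplus\Sigma_2\uplus\{1,2\}$. At each occurrence
of a digit $j$, print in reverse order the letters of $\Sigma_j$ read since the
previous $j$. The factors used by the $1$'s overlap those used by the $2$'s. A
two-way transducer still cannot get lost: while it serves a digit $j$, it stays
between two consecutive occurrences of $j$.
\end{example}

We show that every guarded transduction behaves like this example, once a finite
automaton has coloured the positions. Each potential output position waits for a
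run of some fixed automaton to accept. These runs merge, so boundedly many are
distinct at any time. We give them names, keep the oldest name at each merge, and
colour a position with the name that is accepting there. A name is not reused
while its run is waiting, and this is all that is needed.

\paragraph{Related work.}
The ingredients have precedents. Ordering merging runs by age and recycling their
names is a standard device in the determinization of
$\omega$-automata~\cite{McN,Cho,Saf}. Filiot and Winter~\cite{FW} run finite-word
two-way transducers on annotated factors of an infinite input, and note that the
Hopcroft--Ullman construction~\cite{HU} applies to such inputs. Two-way
transducers are restricted to finite prefixes in~\cite{DFKL}, and tracking where
each output letter comes from is the origin semantics of~\cite{Boj}. Our
contribution is the reduction to monotone transductions of finite words, together
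with the window lemma (Lemma~\ref{lem:window}). Dartois et al.~\cite{DGGGK} gave
another proof of closure under composition, through streaming and reversible
transducers, with size bounds that we do not try to match. For the logical
characterization, we know of no earlier route other than that of~\cite{CDFW}.

\paragraph{Structure of the paper.}
Section~\ref{sec:detreg} presents the machines. Section~\ref{sec:mso} presents
the logic and states the main theorem. Section~\ref{sec:windows} contains the
colouring argument, and Section~\ref{sec:proof} completes the proof. Composition
and decomposition are treated in Section~\ref{sec:comp}. Every construction is
effective.

\section{Deterministic regular functions}\label{sec:detreg}

This section recalls the machines of~\cite{CDFW} and one classical lemma about
them.

\paragraph{Notations.}
Alphabets are finite and positions are numbered from $1$. We write $u[i]$ for the
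$i$-th letter of $u$, and $u[i{:}j]$ for $u[i]\cdots u[j]$, which is empty if
$j<i$. The mirror image of a finite word $w$ is $\widetilde w$. An
\emph{automaton} is always finite, one-way, deterministic and complete, and
$s\cdot w$ denotes the state it reaches from $s$ by reading $w$.

\paragraph{Two-way transducers.}
A \emph{deterministic two-way transducer} (\tDT) has a finite set of states, an
initial state $q_0$ and a set of final states. A partial transition function maps
the current state and letter to a new state, a move to the left or right, and an
output in $\Gamma^*$. On input $u\in\Sigma^\omega$ the tape holds $\lmark u$,
with $\lmark$ at position $0$, and the run starts in the configuration $(q_0,0)$.
The word $u$ is in the domain if the run is infinite, its head position tends to
infinity, it visits final states infinitely often, and its output is infinite.
This output is then the image of $u$. The functions
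$\Sigma^\omega\parfonc\Gamma^\omega$ obtained in this way are called
\emph{deterministic regular}.

In a \tDT{} \emph{with finite look-ahead}, a state and a letter may have finitely
many transitions, labelled by pairwise disjoint regular languages
$L\subseteq\Sigma^*$. At position $i$, a \emph{witness} for such a transition is
a position $j>i$ with $u[i{+}1{:}j]\in L$. The machine takes the transition with
the least witness, and blocks if there is none. A \tDT{} is the special case in
which every $L$ is $\Sigma^*$.

In both models, determinism leaves three possibilities for a run. It blocks, or
it repeats a configuration and loops within a finite prefix, or its head position
tends to infinity.

\paragraph{Annotating the input.}
Let $\aut$ be an automaton whose run on $u$ is $r_0r_1r_2\cdots$. The
\emph{$\aut$-annotation} of $u$ is the word $\hat u$ given by
$\hat u[i]=(r_{i-1},u[i])$. Note that $\hat u[i]$ determines $r_i$.

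\begin{lemma}[Hopcroft and Ullman~\cite{HU}]\label{lem:HU}
If $g$ is deterministic regular, then so is $u\mapsto g(\hat u)$.
\end{lemma}

\begin{proof}
We simulate a \tDT{} for $g$ and keep the current annotated letter in the state.
Right moves, and moves to $\lmark$, are immediate. After a left move to a
position $j\ge1$, we know $r_j$ and need $r_{j-1}$. It belongs to
$P=\{s\mid s\cdot u[j]=r_j\}$, so assume $|P|\ge2$.

For $m<j$, let $\theta_m$ be the partial map $s\mapsto s\cdot u[m{+}1{:}j{-}1]$,
defined when this value lies in $P$. Then $\theta_{j-1}$ is the identity on $P$,
$\theta_{m-1}(s)=\theta_m(s\cdot u[m])$, and $\theta_m(r_m)=r_{j-1}$. Walk left,
holding $\theta_m$ at position $m$, until $m=0$ or $\theta_{m-1}$ takes a single
value. Now $r_{j-1}$ is known: it is $\theta_0(r_0)$ or that single value. To
come back, choose two states with distinct images under $\theta_m$ and walk
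right, running $\aut$ from both. The two runs first meet at position $j$.

These detours are finite, print nothing and use no final state. If the simulated
head tends to infinity, then the new run neither blocks nor loops, so its head
tends to infinity too. The converse is clear, so the domain is preserved.
\end{proof}

\section{Guarded MSO-transductions}\label{sec:mso}

In this section we define the logic, state the main theorem, and introduce the
finite-word notion through which it is proved.

\paragraph{MSO and its guarded fragment.}
We use monadic second-order logic (\MSO) on words, with letter predicates,
successor and order. By the B\"uchi--Elgot--Trakhtenbrot theorem (see~\cite{Tho}),
a property of finite words with some marked positions is \MSO-definable if and
only if an automaton recognizes it, and both translations are effective. We
freely use that \MSO{} can express reachability along definable edges.

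A formula is \emph{guarded} if it has the form $\exists\gv\,\psi$, where $\psi$
requires all free variables to be at most $\gv$, and restricts all its
quantifiers to positions at most $\gv$ or to sets of such positions. The truth of
$\psi$ thus depends only on the prefix ending at $\gv$. We need two consequences
of this definition.
\begin{description}
\item[(G1)] A guarded formula holds at given positions of a finite or infinite
word if and only if it holds in some finite prefix containing these positions.
\item[(G2)] For every \MSO{} formula $\phi(\bar x)$ there is a guarded formula
$\Diamond\phi(\bar x)$ saying that some finite prefix containing $\bar x$
satisfies $\phi(\bar x)$. It is obtained by relativizing $\phi$ to $\gv$.
\end{description}

\paragraph{Transductions of infinite words.}
Given a finite set $C$ of \emph{copies}, a \emph{node} of a word is a pair
$(i,c)$ of a position and a copy. An \emph{\MSO-transduction} $\trans$ consists
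of $C$, a copy $c_0\in C$, and formulas
\[
\phi_{\mathrm{fst}}(x),\qquad \phi^c_\gamma(x),\qquad \phi_S^{c,d}(x,y)
\qquad(c,d\in C,\ \gamma\in\Gamma),
\]
such that at most one position $i$ of each infinite word satisfies
$\phi_{\mathrm{fst}}$. If it exists, $(i,c_0)$ is the \emph{initial node}. A node
$(i,c)$ has label $\gamma$ if $\phi_\gamma^c(i)$ holds, and has an edge to
$(j,d)$ if $\phi_S^{c,d}(i,j)$ holds. The structure $\trans(u)$ is the part of
this graph that is reachable from the initial node, and is empty if there is no
initial node. It may branch or contain cycles, and a node may have no label or
several. If $\trans(u)$ is isomorphic to a word $v\in\Gamma^\omega$ with its
successor relation, then $\trans$ maps $u$ to $v$. Otherwise $u$ is outside the
domain. We call $\trans$ \emph{guarded} if all its formulas are.

\begin{theorem}[Logical characterization~\cite{CDFW}]\label{thm:main}
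The deterministic regular functions are exactly the functions defined by guarded
\MSO-transductions. Both conversions are effective.
\end{theorem}

The proof is completed in Section~\ref{sec:proof}.

\paragraph{Transductions of finite words.}
On finite words we use total \MSO-transductions and keep track of their output
nodes. To distinguish them from the above, we call them listings.

\begin{definition}[Listing]
A \emph{listing} $\pi$ maps every $w\in\Sigma^*$ to a sequence $\pi(w)$ of
distinct nodes of $w$, each carrying one label from $\Gamma$. For all copies
$c,d$ and labels $\gamma$, the properties ``$(x,c)$ occurs in $\pi(w)$ with label
$\gamma$'' and ``$(x,c)$ occurs before $(y,d)$ in $\pi(w)$'' must be defined in
$w$ by \MSO{} formulas. The word of labels of $\pi(w)$ is written $\out_\pi(w)$.
\end{definition}

A function $h:\Sigma^*\to\Gamma^*$ is \emph{regular} if some deterministic
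two-way transducer, started on the left end of the tape $\lmark w\rmark$, prints
$h(w)$ and halts on $\rmark$, for every $w$.

\begin{theorem}[Engelfriet and Hoogeboom~\cite{EH}]\label{thm:EH}
For every listing $\pi$, the function $\out_\pi$ is regular.
\end{theorem}

\begin{proof}
We recall the argument for completeness. Take a morphism into a finite monoid
that recognizes the following properties of marked words: $(x,c)$ is the first
node; it has label $\gamma$; the next node is in copy $d$ and lies to the left
of, at, or to the right of $x$; the next node is $(y,d)$. Suppose that each
position is annotated with the images of the prefix before it and of the suffix
after it. Then all these properties except the last can be read off the current
letter. The transducer scans for the first node. At each node it prints the
label, reads the copy and direction of the next node, and walks that way until
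the last property holds. It tests this property by maintaining the image of the
factor crossed. When no node remains, it goes to $\rmark$. The annotations are
removed by the construction of Lemma~\ref{lem:HU} and by its mirror image, which
is available because the word is finite.
\end{proof}

\begin{definition}[Monotone listing, limit]
A listing $\pi$ is \emph{monotone} if $\pi(w)$ is a prefix of $\pi(w\sigma)$, as
a sequence of labelled nodes, for all $w\in\Sigma^*$ and $\sigma\in\Sigma$. Its
\emph{limit} is the partial function that maps $u\in\Sigma^\omega$ to the
infinite word extending all the words $\out_\pi(u[1{:}n])$. It is defined exactly
when their lengths are unbounded.
\end{definition}

\begin{example}
Let $\pi(w)$ list the positions of $w\in\{0,a,b\}^*$ from left to right, up to
the last letter other than $0$. Label each position with the first such letter at
or after it. This listing is monotone, and its limit is $\replace$.
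\end{example}

\section{From monotone listings to two-way transducers}\label{sec:windows}

This section shows that the limit of a monotone listing is deterministic regular.
We begin with a lemma about automata alone. A \emph{colouring automaton} is an
automaton with a colour attached to each state. On an input $u$, the colour
$\chi(n)$ of position $n$ is that of the state reached on $u[1{:}n]$.

\begin{lemma}[Colouring]\label{lem:colour}
Consider an automaton with set of states $S$, and a state $\top\in S$. There is a
colouring automaton with $|S|$ colours such that the following holds for all
inputs $u$, positions $i$ and states $s\in S$. If $n\ge i$ is least such that
$s\cdot u[i{+}1{:}n]=\top$, then $\chi(m)\ne\chi(n)$ for all $i\le m<n$.
\end{lemma}

\begin{proof}
The colouring automaton stores a list of $|S|$ entries. Each entry has a colour,
which never changes, and holds a state of $S$. Every colour and every state
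occurs exactly once, and the initial list is arbitrary. On reading $\sigma$, the
automaton does the following:
\begin{enumerate}
\item it deletes the entry holding $\top$;
\item it replaces the state $t$ of each remaining entry by $t\cdot\sigma$;
\item among entries that now hold the same state, it keeps only the first;
\item it appends new entries, pairing the missing states with the missing colours
in some fixed way.
\end{enumerate}
The colour of the position just read is that of the entry now holding $\top$.
Observe that the list is always ordered from oldest to newest.

For $i\le m\le n$, let $e_m$ be the entry holding $s\cdot u[i{+}1{:}m]$ at time
$m$, that is, after $u[1{:}m]$ has been read. If $m<n$, this state is not $\top$,
so $e_m$ survives the next step~1, and $e_{m+1}$ is either $e_m$ or an entry
before it in the list. Hence $e_n$ was created no later than $e_i$, and it is
present at every time $m$ with $i\le m<n$. It does not hold $\top$ at such a
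time, since it would then be deleted. So its colour, which is $\chi(n)$, differs
from $\chi(m)$.
\end{proof}

Let $\aut$ be a colouring automaton and $\hat u$ the $\aut$-annotation of $u$.
The \emph{window} of a position $n$ is the factor $W_n=\hat u[p{+}1{:}n]$, where
$p$ is the last position before $n$ of colour $\chi(n)$, or $p=0$ if there is
none.

\begin{lemma}[Windows]\label{lem:window}
For every monotone listing $\pi$, there are a colouring automaton $\aut$ and a
regular function $h$ of finite words such that, for all $u\in\Sigma^\omega$ and
$n\ge1$,
\[
\out_\pi(u[1{:}n])=h(W_1)\,h(W_2)\cdots h(W_n).
\]
\end{lemma}

\begin{proof}
Define $\Delta$ by $\pi(w\sigma)=\pi(w)\Delta(w\sigma)$, with
$\Delta(\varepsilon)$ empty. It is a listing, since $\Delta(w\sigma)$ is the
restriction of $\pi(w\sigma)$ to the nodes that do not occur in $\pi(w)$. We must
achieve $h(W_n)=\out_\Delta(u[1{:}n])$.

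\emph{The new nodes lie in the window.}
For a node $\nu=(i,c)$ of $w$, let
\[
R(w,\nu)=\{z\in\Sigma^*\mid \nu\text{ occurs in }\pi(wz)\}.
\]
This is the language of unmarked words accepted from some state of an automaton
for ``$(x,c)$ occurs''. Let $S$ consist of these languages, for all states of
these automata, together with $\top=\Sigma^*$. It is the finite set of states of
an automaton with transitions $L\cdot\sigma=\{z\mid\sigma z\in L\}$, and we have
$R(w\sigma,\nu)=R(w,\nu)\cdot\sigma$. By monotonicity, $\nu$ occurs in $\pi(w)$
if and only if $R(w,\nu)=\top$.

Colour the input by Lemma~\ref{lem:colour}. Let $\nu=(i,c)$ occur in
$\Delta(u[1{:}n])$, and put $s=R(u[1{:}i],\nu)$. Then $n\ge i$ is least such that
$s\cdot u[i{+}1{:}n]=\top$. So no position from $i$ to $n-1$ has colour
$\chi(n)$, which means that $i$ lies in the window of $n$.

\emph{The window determines the new nodes.}
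For each formula $\phi$ defining $\Delta$, take an automaton $\mathcal B_\phi$ on
marked words. Let $\aut$ be the product of the colouring automaton with all the
$\mathcal B_\phi$, which are run on the unmarked input. Let $\phi'$ be an \MSO{}
formula over annotated words saying that $\mathcal B_\phi$ accepts the underlying
marked word when started in the state recorded in the first letter. For positions
greater than $p$, the formula $\phi$ holds in $u[1{:}n]$ if and only if $\phi'$
holds at the corresponding positions of $\hat u[p{+}1{:}n]$.

The formulas $\phi'$ define a listing $\Delta'$. (On a word where they fail to
describe a labelled sequence, which is an \MSO{} property, we let $\Delta'$ be
empty.) By the first part, $\Delta'(W_n)$ is the whole of $\Delta(u[1{:}n])$, up
to a shift of positions. Take $h=\out_{\Delta'}$, which is regular by
Theorem~\ref{thm:EH}.
\end{proof}

\begin{proposition}\label{prop:limit}
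The limit of a monotone listing is deterministic regular.
\end{proposition}

\begin{proof}
Take $\aut$ and $h$ from Lemma~\ref{lem:window}, and a two-way transducer
$\mathcal H$ for $h$. By Lemma~\ref{lem:HU}, it suffices to build a \tDT{} that
reads $\hat u$, where the colours are visible.

Round $n=1,2,\dots$ starts at position $n$. The machine stores the colour
$\kappa=\chi(n)$ and walks left to the nearest position $p<n$ that has colour
$\kappa$ or carries $\lmark$. It then simulates $\mathcal H$ on $W_n$, treating
positions $p$ and $n+1$ as the endmarkers. It can tell when it is at $p$, $n$ or
$n+1$, because $\kappa$ does not occur strictly between $p$ and $n$. Indeed, a
right move from a position below $n$ reaches $n$ exactly when it meets $\kappa$,
and a left move from a position at most $n$ reaches $p$ exactly when it meets
$\kappa$ or $\lmark$. The simulation halts at position $n+1$, where the next
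round starts.

Make all states final. Every round ends, so the run neither blocks nor loops. It
prints $h(W_1)h(W_2)\cdots$, and $u$ is in the domain exactly when this word is
infinite. By Lemma~\ref{lem:window}, the machine computes the limit.
\end{proof}

\section{Logic-transducer correspondence: proof of
\texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}\label{sec:proof}

It remains to relate machines and guarded formulas to monotone listings, which
amounts to evaluating them on finite prefixes. Allowing finite look-ahead in the
first lemma costs nothing.

\begin{lemma}\label{lem:machine}
Every function computed by a \tDT{} with finite look-ahead is the limit of a
monotone listing.
\end{lemma}

\begin{proof}
Run the machine on $\lmark w$, for a finite word $w$, allowing only witnesses
inside $w$. Since the least witness decides, each step taken on $w$ is also taken
on every extension of $w$. Conversely, each step taken on an infinite word is
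taken on all its sufficiently long prefixes.

Let $\rho(w)$ be the longest sequence of steps on $w$ that starts in $(q_0,0)$
and has pairwise distinct source configurations. Keep its steps up to the last
one whose source state is final, or no step if there is none. Let $\pi(w)$ list
the letters printed by the kept steps. The $\ell$-th letter printed from $(q,i)$
is represented by the node $(i,(q,\ell))$; for $i=0$ we use additional copies of
position~$1$. Steps are \MSO-definable, hence so are reachability and the order
of first visits to configurations. Thus $\pi$ is a listing. It is monotone
because $\rho(w)$ is a prefix of $\rho(w\sigma)$.

If the run on $u\in\Sigma^\omega$ blocks or loops, then the $\rho(u[1{:}n])$ have
bounded length, and both functions are undefined on $u$. Otherwise the head tends
to infinity and the $\rho(u[1{:}n])$ exhaust the run. The $\pi(u[1{:}n])$ then
have unbounded length exactly when the run visits final states infinitely often
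and has infinite output, and in that case the limit is this output.
\end{proof}

\begin{lemma}\label{lem:tologic}
The limit of a monotone listing $\pi$ is defined by a guarded \MSO-transduction.
\end{lemma}

\begin{proof}
Move the first node of each nonempty $\pi(w)$ to a fresh copy $c_0$, keeping its
position and label. This preserves monotonicity and the limit. Take \MSO{}
formulas defining the first node, the labels and the successor relation of
$\pi(w)$, and apply $\Diamond$ from (G2) to each. For an infinite word $u$, the
$\pi(u[1{:}n])$ increase to a single finite or infinite sequence. The guarded
formulas define in $u$ exactly its first node, its labels and its successor
relation. This structure is an infinite word if and only if the limit is defined
on $u$, and the two then agree.
\end{proof}

\begin{lemma}\label{lem:fromlogic}
The function defined by a guarded \MSO-transduction $\trans$ is the limit of a
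monotone listing.
\end{lemma}

\begin{proof}
Define $\trans(w)$ for finite words $w$ just as for infinite ones. By (G1), there
is at most one initial node, and extending $w$ can only add nodes, edges and
labels. Moreover $\trans(u)$ is the union of the $\trans(u[1{:}n])$, because each
of its nodes is reached by a finite path.

Call $w$ \emph{good} if $\trans(w)$ is empty, or is a simple path that starts at
the initial node and has at most one label on each node. The empty word is good.
To define $\pi(w)$, take the longest good prefix $w'$ of $w$ and list the path
$\trans(w')$, stopping before its first unlabelled node if there is one. All this
is \MSO-definable, so $\pi$ is a listing. If one good word is a prefix of
another, then its path is an initial segment of the other path and its labels
persist. So $\pi$ is monotone.

Suppose that $\trans(u)$ is an infinite word $v$. Its first position is the
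initial node, from which every node is reachable. Each $\trans(u[1{:}n])$ is
therefore an initial segment of it, possibly with labels missing, and all
prefixes of $u$ are good. Every finite initial segment of $v$ eventually appears
with its labels, so the limit of $\pi$ maps $u$ to $v$.

Conversely, suppose that the limit of $\pi$ maps $u$ to $v$. Then $u$ has
infinitely many good prefixes, and $\trans(u)$ is the increasing union of their
paths. The listed initial segments have unbounded length, so every node is
eventually listed. Hence $\trans(u)$ is an infinite path with exactly one label
on each node, and it spells $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:limit} and Lemma~\ref{lem:machine}, the deterministic
regular functions are the limits of monotone listings. By
Lemmas~\ref{lem:tologic} and~\ref{lem:fromlogic}, so are the functions defined by
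guarded \MSO-transductions.
\end{proof}

Lemma~\ref{lem:machine} and Proposition~\ref{prop:limit} also prove the main
technical result of~\cite{CDFW}.

\begin{theorem}[Finite look-ahead removal~\cite{CDFW}]
Every \tDT{} with finite look-ahead can effectively be turned into a \tDT{}
computing the same function.
\end{theorem}

\section{Composition and decomposition theorems}\label{sec:comp}

We finally derive the two remaining theorems of~\cite{CDFW}. Guarded formulas are
not closed under negation, so guarded transductions cannot be composed by
substituting formulas. Listings have no such restriction.

\begin{theorem}[\cite{CDFW}]\label{thm:comp}
If $f_1$ and $f_2$ are deterministic regular, then so is $f_2\circ f_1$,
effectively.
\end{theorem}

\begin{proof}
Let $f_1,f_2$ be the limits of monotone listings $\pi_1,\pi_2$. Define $\pi(w)$
as $\pi_2(\out_{\pi_1}(w))$, where a node $(j,d)$ is renamed $(i,(c,d))$ if
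$(i,c)$ is the $j$-th node of $\pi_1(w)$. Substituting the formulas of $\pi_1$
into those of $\pi_2$ shows that $\pi$ is a listing. It is monotone because
$\pi_1$ and $\pi_2$ are. If $f_1(u)$ is undefined, then $\pi_1(u[1{:}n])$ is
eventually constant, and so is $\pi(u[1{:}n])$. Otherwise the words
$\out_{\pi_1}(u[1{:}n])$ are arbitrarily long prefixes of $f_1(u)$. Hence the
limit of $\pi$ is $f_2\circ f_1$, with the same domain, and
Proposition~\ref{prop:limit} applies.
\end{proof}

The function \mapcr{} with separator $|$ maps $w_1\sep w_2\sep\cdots$, where the
$w_j$ contain no separator, to
$w_1\sep\widetilde{w_1}\sep w_2\sep\widetilde{w_2}\sep\cdots$. It acts on finite
and on infinite words; an infinite last factor is copied once, unchanged. A
function of infinite words is \emph{sequential} if it is computed by a \tDT{}
that only moves right. On finite words, such a transducer may also print a last
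word that depends on its last state. We use the following result, in the form in
which it is stated in~\cite{CDFW}.

\begin{theorem}[{\cite[Theorem 13]{BS}}]\label{thm:BS}
Every regular function of finite words is, effectively, a composition of
sequential functions and instances of \mapcr.
\end{theorem}

In~\cite{CDFW}, this is extended to infinite words by an induction over forward
Ramseyan splits. With windows, it is enough to treat the colours one at a time.

\begin{theorem}[\cite{CDFW}]\label{thm:decomp}
The deterministic regular functions are, effectively, exactly the compositions of
sequential functions of infinite words and instances of \mapcr.
\end{theorem}

\begin{proof}
Call such compositions \emph{decomposable}. They are deterministic regular by
Theorem~\ref{thm:comp}, since a \tDT{} computes \mapcr{} by copying its input and
making a round trip over the last factor at each separator.

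For the converse, we first show that for every regular function $g$ of finite
words, some decomposable function performs
\begin{equation}\label{eq:map}
X_1\sep Y_1\sep X_2\sep Y_2\sep\cdots\ \longmapsto\
X_1\sep g(Y_1)\sep X_2\sep g(Y_2)\sep\cdots
\end{equation}
on all words that have infinitely many factors or end with an infinite $X_j$.
Here $|$ is a fresh separator. By Theorem~\ref{thm:BS}, there are two cases to
treat. If $g$ is sequential, restart its transducer on each $Y_j$. If $g$ is
\mapcr{} with separator $\#$, insert a fresh symbol $\$$ after each $|$, and
after each $\#$ inside a $Y_j$. This cuts the word into pieces $X_j|$ and pieces
$yt$ with $t\in\{\#,|\}$, possibly followed by an infinite $X_j$. Apply \mapcr{}
with separator $\$$. A sequential function then rewrites
\[
X_j\sep\$\sep\widetilde{X_j}\,\$\ \mapsto\ X_j\sep
\qquad\text{and}\qquad
y\,t\,\$\,t\,\widetilde y\,\$\ \mapsto\ y\,\#\,\widetilde y\,t,
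\]
and copies an infinite last factor. It tells the two kinds of pieces apart by the
parity of the number of symbols $|$ it has printed. This proves~\eqref{eq:map}.

Now let $f$ be deterministic regular, and take $\aut$ and $h$ from
Lemmas~\ref{lem:machine} and~\ref{lem:window}. We may assume that $\Gamma$ is
disjoint from the annotated alphabet. Let $g(Y)$ be the image under $h$ of
$\widetilde Y$ with its $\Gamma$-letters erased. This function is regular: run
the transducer for $h$ with directions exchanged, skipping $\Gamma$-letters.

Start with the sequential function $u\mapsto\hat u$. For each colour $\kappa$ in
turn, insert $|$ after each annotated letter of colour $\kappa$, apply \mapcr,
apply~\eqref{eq:map}, and erase the separators. The effect is to insert $h(W_n)$
just after $\hat u[n]$, for every $n$ of colour $\kappa$. Once all colours are
treated, the word is
\[
\hat u[1]\,h(W_1)\,\hat u[2]\,h(W_2)\cdots.
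\]
A last sequential function erases the annotated letters. It is defined exactly
when $h(W_1)h(W_2)\cdots$ is infinite, so the whole composition equals $f$.
\end{proof}

\section{Conclusion}

Two-way transducers, with or without finite look-ahead, and guarded
\MSO-transductions all describe the limits of monotone listings. Such a limit is
computed by colouring the input and applying one regular function of finite words
to every window. The logical characterization, look-ahead removal, composition
and decomposition all follow from these two facts. The argument uses monotonicity
of the sequence of \emph{nodes}, and not only of the output word. It therefore
does not settle the conjecture of~\cite{DFKL} that every continuous regular
function extends to a deterministic regular one.

\end{document}
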